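\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof for von Mises statistics]{A short proof of the
Denker--Gordin limit theorems for von Mises statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an exact transformation $T$ of a probability space, Denker and
Gordin proved a central limit theorem for the sums
$$\sum_{0\le k_1,\dots,k_d<n} f(T^{k_1}x,\dots,T^{k_d}x)$$
by means of a multiparameter martingale-coboundary decomposition in
projective tensor products. We give a short proof in which martingale
approximation is applied to one variable only and the mean ergodic
theorem does the rest. It works under a strictly weaker hypothesis.
We also obtain their strong law, their $L_1$ version of the central
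limit theorem, and their limit theorem for canonical kernels, the
last one in every degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Objectives and contents}
The purpose of this note is to simplify the limit theory of von Mises
statistics built by Denker and Gordin in \cite{DG}. Their main theorem
is the Central Limit Theorem (CLT) recalled as Statement C below. We
prove it together with the results that accompany it, and we keep
the letters and theorem numbers of \cite{DG}.

Let $T$ preserve the measure of a probability space
$(X,\mathcal F,\mu)$. Put $Vu=u\circ T$, let $P=V^*$ be the transfer
operator, and write $E$ for the expectation and $|\cdot|_p$ for the
norm of $L_p$. Functions are real valued and exponents are finite.
The space $L_{p,\pi}(\mu^m)$ consists of those $h\in L_p(\mu^m)$ that
have an \emph{expansion}
\begin{equation}\label{exp}
h=\sum_{j\ge1}c_j\,u_{j1}\otimes\dots\otimes u_{jm},\qquad
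|u_{jl}|_p\le1,\quad \sum_j|c_j|<\infty ,
\end{equation}
where $u_1\otimes\dots\otimes u_m$ is the function
$u_1(x_1)\cdots u_m(x_m)$. The norm $|h|_{p,\pi}$ is the infimum of
$\sum_j|c_j|$ over all expansions of $h$.

\medskip\noindent{\bf Statement A:} {\it Let $r\ge1$ and
$f\in L_{rd,\pi}(\mu^d)$. Substituting $x_l=T^{k_l}x$ in each term of
an expansion of $f$ gives a function $D_dV^{\mathbf k}f\in L_r(\mu)$
of norm at most $|f|_{rd,\pi}$. It is the same for all expansions.}

\medskip\noindent{\bf Statement B:} {\it For such $f$, the averages
of $D_dV^{\mathbf k}f$ over the boxes $0\le k_l<n_l$ converge almost
surely and in $L_r(\mu)$ as $n_1,\dots,n_d\to\infty$. If $T$ is
ergodic, the limit is $\int f\,d\mu^d$.}

\medskip
The transformation $T$ is \emph{exact} if
$\bigcap_nT^{-n}\mathcal F$ is trivial. A kernel is \emph{canonical}
if its integral in each single variable vanishes. The Hoeffding
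components of a symmetric kernel $f$ are denoted by
$R_0f,\dots,R_df$ (Section \ref{s:hoef}). Let $P_l$ be $P$ acting in
the $l$-th variable, and $P^{\mathbf k}=P_1^{k_1}\cdots P_m^{k_m}$.
Multiple series are limits of their rectangular partial sums.

\medskip\noindent{\bf Statement C:} {\it Let $T$ be exact and let
$f\in L_2(\mu^d)$ be symmetric. Suppose that, for $m=1,\dots,d$,
$R_mf$ belongs to $L_{2m,\pi}(\mu^m)$ and
\begin{equation}\label{series}
\sum_{\mathbf k\in\mathbb Z_+^m}P^{\mathbf k}R_mf
\end{equation}
converges in that space. Then
$$V_n^{(d)}f=\frac1{n^{d-1/2}}\sum_{0\le k_1,\dots,k_d<n}
D_dV^{\mathbf k}(f-R_0f)$$
tends in distribution to $N(0,d^2\sigma^2)$, and
$E(V_n^{(d)}f)^2\to d^2\sigma^2$, where
$$\sigma^2=\Bigl|\sum_{k\ge0}P^kR_1f\Bigr|_2^2
-\Bigl|\sum_{k\ge1}P^kR_1f\Bigr|_2^2 .$$}

\noindent{\bf Statement D:} {\it Let $T$ be exact, let
$f\in L_{2,\pi}(\mu^2)$ be symmetric and canonical, and let
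$\sum_{\mathbf k}P^{\mathbf k}f$ converge in $L_{2,\pi}(\mu^2)$. Then
$n^{-1}\sum_{0\le k_1,k_2<n}D_2V^{\mathbf k}f$ tends in distribution
to $\sum_j\lambda_j\eta_j^2$, and its mean tends to $\sum_j\lambda_j$.
Here $\sum_j|\lambda_j|<\infty$ and the $\eta_j$ are independent
$N(0,1)$ variables.}

\medskip
The difficulty in Statement C is to show that the components of degree
$m\ge2$ are negligible. In \cite{DG} each of them is split into $2^m$
parts by the multiparameter martingale-coboundary theorem of
\cite{Go09}. The parts are then estimated in tensor products of
complemented subspaces by means of Burkholder's inequality. This gains
a factor $n^{-1/2}$ in every variable, which is more than the CLT
needs. It is enough to gain $n^{-1/2}$ in the first variable and
$o(1)$ in the second, and the mean ergodic theorem supplies the $o(1)$
at no cost. Accordingly, all that we use of \eqref{series} is the
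equation
$$R_mf=(I-P_1)g_m ,$$
and the treatment of the higher components becomes the single estimate
\eqref{key}.

The proof of Statement C consists of Lemmas \ref{l:sub},
\ref{l:poisson} and \ref{l:mom} and Subsection \ref{ss:clt}. No result
of \cite{DG} or \cite{Go09} is used. Beyond the ergodic theorems and
the martingale convergence theorems, the one probabilistic input is
the Billingsley--Ibragimov CLT, which \cite{DG} needs as well.

Statement A is proved in Section \ref{s:prelim} and Statement B in
Section \ref{s:slln}. Sections \ref{s:hoef} and \ref{s:growth} prepare
for the CLT, which is proved in Section \ref{s:clt} along with its
$L_1$ version. Section \ref{s:can} gives Statement D in every degree.
The example in Section \ref{s:ex} shows that our hypothesis for the
CLT is strictly weaker than that of Statement C.

\begin{remark}
In \cite{DG}, $L_{p,\pi}(\mu^m)$ is introduced as a projective tensor
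power of $L_p(\mu)$ and then mapped into $L_p(\mu^m)$. By the standard
series representation of projective tensors
\cite[Proposition 2.8]{Ry}, the image is the space defined by
\eqref{exp}, and the restriction operator of \cite{DG} acts on
\eqref{exp} term by term. Since we work with the functions themselves,
we do not need the injectivity of this map, for which \cite{DG} invoke
the approximation property. Complex scalars add nothing: a real
function with a complex expansion has a real one, found by separating
real and imaginary parts.
\end{remark}

\subsection{History and earlier results}
The subject goes back to von Mises \cite{vM} and Hoeffding \cite{Ho}.
Expanding a kernel into products, so that its statistic becomes a
series of products of ordinary sums, is a classical device. It was
used by Rubin and Vitale \cite{RV} for independent variables, and by
Eagleson \cite{Ea} and Borisov and Volodko \cite{BV} for mixing
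sequences. Gaussian multilinear forms such as the limit in
Theorem \ref{t:can} appear in \cite{BV}. The diagonalization of a
martingale kernel, which ends the proof of that theorem, is taken from
\cite{DG}; see also Leucht and Neumann \cite{LN}. Domination by
functions of separate variables was used for the strong law in
\cite{Aa}.

Discarding a product because one factor is bounded and another tends
to zero is the familiar reasoning of the delta method. For related
approaches see Beutner and Z\"ahle \cite{BZ}, who work with empirical
processes, and Flenghi and Jourdain \cite{FJ}, who treat functionals
of the empirical measure of a Markov chain through a Poisson equation
in one variable. Recent CLTs for $U$-statistics of $\beta$-mixing
sequences are in \cite{Gi}. These papers make assumptions of other
kinds, and we know of no earlier proof of Statement C besides the
original one.

The one-variable tools below are known. Identity \eqref{gordin} is
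Gordin's martingale approximation \cite{Go69,GL}. The bound in
Lemma \ref{l:mom} is of Burkholder type \cite{Bu}; for a sharper bound
obtained from Taylor's formula see Rio \cite{Rio}. Lemma \ref{l:L1} is
due to Gordin \cite{Go73}; see also \cite{EJ}. We include short proofs
of both lemmas by the standard convexity argument. The use of finite
partitions in Lemma \ref{l:sub} is adapted from
\cite[Proposition 2]{DG}.

\section{Preliminaries}\label{s:prelim}

\subsection{Operators}
On every $L_p(\mu)$ the operator $V$ is an isometry and $P$ is a
contraction, with
$$PV=I,\qquad V^nP^n=E(\,\cdot\mid T^{-n}\mathcal F).$$
We regard $E$ as the projection onto the constants and put
$$S_n=I+V+\dots+V^{n-1},\qquad M_n=S_n/n .$$
If $T$ is ergodic, in particular if it is exact, the mean ergodic
theorem gives $|M_nu-Eu|_p\to0$ for all $u\in L_p(\mu)$.

The symbols $V_l,P_l,E_l$ denote $V,P,E$ acting in the $l$-th variable
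of a function on $X^m$. They are contractions of $L_p(\mu^m)$, and
operators acting in different variables commute.

\subsection{Restriction to the diagonal}

\begin{lemma}\label{l:sub}
Let $r\ge1$ and $p=rm$. Let $\nu$ be a probability measure and
$K_1,\dots,K_m:L_p(\mu)\to L_p(\nu)$ bounded linear operators. For $h$
as in \eqref{exp}, the series
$$h[K_1,\dots,K_m]=\sum_jc_j\,(K_1u_{j1})\cdots(K_mu_{jm})$$
converges absolutely in $L_r(\nu)$, hence almost surely, and its sum
does not depend on the expansion. The sum is linear in $h$ and in each
$K_l$, and
\begin{equation}\label{bound}
\bigl|h[K_1,\dots,K_m]\bigr|_r\le\|K_1\|\cdots\|K_m\|\,|h|_{p,\pi}.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality the $j$-th term has norm at most
$|c_j|\prod_l\|K_l\|$. All assertions follow once we show that the sum
vanishes when $h=0$.

Choose refining finite partitions $\mathcal B_s$ that generate the
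same $\sigma$-field as the countably many functions $u_{jl}$. Let
$Q_s$ be the conditional expectation given $\mathcal B_s$. Summing
over atoms of positive measure, we have
$$\sum_jc_j\prod_lK_lQ_su_{jl}
=\sum_{B_1,\dots,B_m\in\mathcal B_s}
\Bigl(\int_{B_1\times\dots\times B_m}h\,d\mu^m\Bigr)
\prod_l\frac{K_l1_{B_l}}{\mu(B_l)}=0 .$$
Now let $s\to\infty$. Since $Q_su_{jl}\to u_{jl}$ in $L_p$, dominated
convergence for series shows that the left side tends to
$\sum_jc_j\prod_lK_lu_{jl}$ in $L_r$.
\end{proof}

Applying $P_l$ to an expansion term by term gives another expansion.
Hence
\begin{equation}\label{move}
(P_lh)[\dots,K_l,\dots]=h[\dots,K_lP,\dots],
\end{equation}
and the same rule holds for $V_l$ and $E_l$. The restriction of $h$ to
the diagonal is $D_mh=h[I,\dots,I]$. Thus
$D_mV^{\mathbf k}h=h[V^{k_1},\dots,V^{k_m}]$, which proves
Statement A. By multilinearity,
\begin{equation}\label{stat}
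\sum_{0\le k_1<n_1,\,\dots,\,0\le k_m<n_m}D_mV^{\mathbf k}h
=h[S_{n_1},\dots,S_{n_m}].
\end{equation}

\section{Strong law of large numbers}\label{s:slln}

This section is not used later. As in \cite[Proposition 3]{DG}, we
allow a different measure preserving transformation $T_l$ in each
variable. Let $M^{(l)}_n$ be its averaging operators and
$\mathcal E_l$ the conditional expectation given its invariant sets.
By \eqref{stat}, the following theorem contains Statement B.

\begin{theorem}
Let $r\ge1$ and $f\in L_{rd,\pi}(\mu^d)$. Then, as
$n_1,\dots,n_d\to\infty$,
$$f[M^{(1)}_{n_1},\dots,M^{(d)}_{n_d}]\to
f[\mathcal E_1,\dots,\mathcal E_d]$$
almost surely and in $L_r(\mu)$.
\end{theorem}

\begin{proof}
Expand $f$ as in \eqref{exp}. Each term converges in both senses, by
the ergodic theorems and H\"older's inequality. The $j$-th term has
$L_r$ norm at most $|c_j|$, so the sum converges in $L_r$.

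Put $H_N=\sum_{j>N}|c_j|\sum_l|u_{jl}|^d$. We have
$a_1\cdots a_d\le\sum_la_l^d$ for $a_l\ge0$. With Jensen's inequality,
this bounds the tails $j>N$ of the two series by
$\sum_lM^{(l)}_{n_l}H_N$ and $\sum_l\mathcal E_lH_N$ respectively. By
Birkhoff's theorem, the upper limit of the absolute difference of the
two series is therefore at most $2\sum_l\mathcal E_lH_N$ almost
surely. The expectation of this bound is at most
$2d^2\sum_{j>N}|c_j|$, which tends to $0$.
\end{proof}

\section{The Hoeffding decomposition. Exactness}\label{s:hoef}

\subsection{The Hoeffding decomposition}
For symmetric $f\in L_1(\mu^d)$ let
$$R_mf=(I-E_1)\cdots(I-E_m)E_{m+1}\cdots E_df .$$
This is a canonical function of $x_1,\dots,x_m$. Multiplying out
$I=\prod_l(E_l+(I-E_l))$ gives
$$f(x_1,\dots,x_d)=\sum_{m=0}^d\ \sum_{i_1<\dots<i_m}
R_mf(x_{i_1},\dots,x_{i_m}).$$
Suppose $R_mf\in L_{m,\pi}(\mu^m)$ for $m=1,\dots,d$. As in \cite{DG},
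$D_dV^{\mathbf k}f$ is then formed summand by summand. There are
$\binom dm$ summands of degree $m$, and each leaves $d-m$ of the
indices $k_l$ free. So \eqref{stat} yields
\begin{equation}\label{hoef}
V_n^{(d)}f=\sum_{m=1}^d\binom dm\sqrt n\,(R_mf)[M_n,\dots,M_n].
\end{equation}

\subsection{Exactness and the Poisson equation}
Apart from implying ergodicity, exactness enters only through the next
lemma.

\begin{lemma}\label{l:poisson}
Let $T$ be exact and let $h\in L_1(\mu^m)$ be canonical. If
$g=\sum_{\mathbf k}P^{\mathbf k}h$ converges in $L_1(\mu^m)$, then
$h=(I-P_1)\cdots(I-P_m)g$.
\end{lemma}

\begin{proof}
For $u\in L_1(\mu)$, the convergence of reversed martingales gives
$|P^nu-Eu|_1=|E(u\mid T^{-n}\mathcal F)-Eu|_1\to0$. Products of
functions of one variable span a dense subspace of $L_1(\mu^m)$, so
$P_l^nh\to E_lh=0$ for every $l$. It remains to let $n\to\infty$ in
the telescoping identity
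\[
\prod_l(I-P_l)\sum_{0\le k_1,\dots,k_m<n}P^{\mathbf k}h
=\prod_l(I-P_l^n)\,h .\qedhere
\]
\end{proof}

\section{Growth rates for one-parameter sums}\label{s:growth}

Put
$$A_n=n^{-1/2}S_n(I-P),\qquad \Pi=I-VP .$$
Then $P\Pi=0$. From $I-P=\Pi+(V-I)P$ we get
\begin{equation}\label{gordin}
A_n=n^{-1/2}S_n\Pi+n^{-1/2}(V^n-I)P ,
\end{equation}
and the last term has norm at most $2n^{-1/2}$ on every $L_p(\mu)$.

If $Pv=0$, the functions $V^kv$ are reversed martingale differences.
For $v\in L_2$ they are orthogonal, so $|S_nv|_2=\sqrt n\,|v|_2$. The
Billingsley--Ibragimov theorem \cite{Bi,Ib}, applied to this
stationary sequence in reversed time, states that \emph{for ergodic
$T$ and $v\in L_2(\mu)$ with $Pv=0$,}
\begin{equation}\label{BI}
n^{-1/2}S_nv\to N(0,|v|_2^2)\quad\text{in distribution.}
\end{equation}

\begin{lemma}\label{l:mom}
Let $p\ge2$. If $v\in L_p(\mu)$ and $Pv=0$, then
$|S_nv|_p\le p\sqrt n\,|v|_p$. Consequently $A_n$ has norm at most
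$2p+2$ on $L_p(\mu)$.
\end{lemma}

\begin{proof}
Fix $n$. Put $\xi_k=n^{-1/2}V^{n-k}v$ and $Y_k=\xi_1+\dots+\xi_k$.
Then $(Y_k)_{0\le k\le n}$ is a martingale for the $\sigma$-fields
$T^{-(n-k)}\mathcal F$, with $Y_0=0$ and $Y_n=n^{-1/2}S_nv$. Apply
Taylor's formula for $\phi(y)=|y|^p$ to each increment. The terms
$\phi'(Y_{k-1})\xi_k$ have mean zero, so
\begin{equation}\label{taylor}
E\phi(Y_n)-\phi(0)=\sum_{k=1}^n\int_0^1(1-t)\,
E\bigl(\xi_k^2\,\phi''(Y_{k-1}+t\xi_k)\bigr)\,dt .
\end{equation}
The function $Y_{k-1}+t\xi_k$ is a convex combination of two
conditional expectations of $Y_n$, so its $L_p$ norm is at most
$|Y_n|_p$. H\"older's inequality now gives
$$|Y_n|_p^p\le\tfrac12p(p-1)\,|v|_p^2\,|Y_n|_p^{p-2}.$$
This proves the first assertion. The second follows from
\eqref{gordin} and $|\Pi u|_p\le2|u|_p$.
\end{proof}

\section{Central Limit Theorems in the non-degenerate case}
\label{s:clt}

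\subsection{The main theorem}\label{ss:clt}
For $r\ge1$ and a symmetric $f\in L_1(\mu^d)$, consider the condition
\begin{equation}\tag{$H_r$}
R_mf=(I-P_1)g_m\ \text{ with }\ g_m\in L_{rm,\pi}(\mu^m),
\qquad m=1,\dots,d .
\end{equation}

\begin{proposition}\label{p:main}
Let $T$ be ergodic and let $f$ satisfy $(H_r)$. Put $v=\Pi g_1$. Then
$$\bigl|V_n^{(d)}f-d\,n^{-1/2}S_nv\bigr|_r\to0 .$$
\end{proposition}

\begin{proof}
The term $m=1$ of \eqref{hoef} is $d\,A_ng_1$. By \eqref{gordin} it
differs from $d\,n^{-1/2}S_nv$ by $O(n^{-1/2})$ in $L_r$.

Let $m\ge2$ and $p=rm$. Since $R_mf$ is canonical, we have
$R_mf=(I-E_2)(I-P_1)g_m$. Hence, by \eqref{move},
$$\sqrt n\,(R_mf)[M_n,\dots,M_n]=g_m[A_n,\,M_n-E,\,M_n,\dots,M_n].$$
Expand $g_m$ as in \eqref{exp}. By H\"older's inequality and
Lemma \ref{l:mom}, the $L_r$ norm of this function is at most
\begin{equation}\label{key}
(2p+2)\sum_j|c_j|\,\bigl|M_nu_{j2}-Eu_{j2}\bigr|_p .
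\end{equation}
The $j$-th summand is at most $2|c_j|$, and it tends to $0$ by the
mean ergodic theorem. So \eqref{key} tends to $0$.
\end{proof}

\begin{theorem}\label{t:clt}
Let $T$ be ergodic and let $f$ satisfy $(H_2)$. Put
$\sigma^2=|g_1|_2^2-|Pg_1|_2^2$. Then $V_n^{(d)}f$ tends in
distribution to $N(0,d^2\sigma^2)$, and
$E(V_n^{(d)}f)^2\to d^2\sigma^2$.
\end{theorem}

\begin{proof}
The operator $VP$ is an orthogonal projection, so $v=\Pi g_1$
satisfies $|v|_2^2=\sigma^2$. Also $Pv=0$. Thus $n^{-1/2}S_nv$ has
second moment $\sigma^2$ and, by \eqref{BI}, the limit law
$N(0,\sigma^2)$. Apply Proposition \ref{p:main} with $r=2$.
\end{proof}

\begin{proof}[Proof of Statement C]
Let $G_m\in L_{2m,\pi}(\mu^m)$ be the sum of \eqref{series}. By
Lemma \ref{l:poisson}, condition $(H_2)$ holds with
$g_m=\prod_{l=2}^m(I-P_l)G_m$. In particular
$g_1=\sum_{k\ge0}P^kR_1f$ and $Pg_1=\sum_{k\ge1}P^kR_1f$, so
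Theorem \ref{t:clt} gives both conclusions with the stated variance.
\end{proof}

\subsection{The $L_1$ version}
Theorem 3 of \cite{DG} assumes that $T$ is exact, that the series
\eqref{series} converge in $L_{m,\pi}(\mu^m)$, and that
$|S_nR_1f|_1=O(\sqrt n)$. As in the preceding proof, the first two
assumptions imply $(H_1)$. That theorem is therefore contained in the
following one.

\begin{theorem}\label{t:L1}
Let $T$ be ergodic, let $f$ satisfy $(H_1)$, and suppose that
$|S_nR_1f|_1=O(\sqrt n)$. Then $\sigma=|\Pi g_1|_2$ is finite,
$V_n^{(d)}f$ tends in distribution to $N(0,d^2\sigma^2)$, and
$E|V_n^{(d)}f|\to d\sigma\sqrt{2/\pi}$.
\end{theorem}

We need one more fact about functions of one variable.

\begin{lemma}\label{l:L1}
Let $T$ be ergodic, $v\in L_1(\mu)$ and $Pv=0$. If
$|S_nv|_1\le K\sqrt n$ for some $K>0$ and all $n$, then
$v\in L_2(\mu)$.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{l:mom}. Formula
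\eqref{taylor} also holds for $\phi(y)=\sqrt{1+y^2}$, because $\phi'$
is bounded and $\phi''>0$. Its left side is at most $E|Y_n|\le K$. By
Doob's inequality the event $B_n=\{\max_k|Y_k|\le2K\}$ has measure at
least $1/2$. On $B_n$ all values of $\phi''$ in \eqref{taylor} are at
least $c=\phi''(2K)$. Since $\sum_k\xi_k^2=M_n(v^2)$, for every $a>0$
we obtain
$$\frac c2\int_{B_n}M_n\bigl(\min(v^2,a)\bigr)\,d\mu\le K .$$
The mean ergodic theorem gives $E\min(v^2,a)\le4K/c$. Now let
$a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L1}]
Let $v=\Pi g_1$. By \eqref{gordin},
$|S_nv|_1\le|S_nR_1f|_1+2|g_1|_1$, so $v\in L_2$ by Lemma \ref{l:L1}.
The sequence $n^{-1/2}S_nv$ satisfies \eqref{BI} and is bounded in
$L_2$. Hence its first absolute moments tend to $\sigma\sqrt{2/\pi}$.
Apply Proposition \ref{p:main} with $r=1$.
\end{proof}

\section{A limit theorem for canonical kernels}\label{s:can}

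Let $W:L_2(\mu)\to L_2(\nu)$ be an isonormal process, that is, a
linear isometry whose values are centered Gaussian variables on an
auxiliary probability space. All $L_p$ norms are proportional on such
variables, so $W$ is bounded from $L_p(\mu)$ to $L_p(\nu)$ for
$p\ge2$.

\begin{theorem}\label{t:can}
Let $T$ be ergodic, $d\ge2$, and $f=(I-P_1)\cdots(I-P_d)g$ with
$g\in L_{d,\pi}(\mu^d)$. Then
$$Z_n=n^{-d/2}\sum_{0\le k_1,\dots,k_d<n}D_dV^{\mathbf k}f$$
tends in distribution to $Z=g[W\Pi,\dots,W\Pi]$, and $EZ_n\to EZ$.

If $d=2$ and $g$ is symmetric, then $Z=\sum_j\lambda_j\eta_j^2$ with
independent $N(0,1)$ variables $\eta_j$. Here the $\lambda_j$ are the
eigenvalues of the integral operator with kernel
$h=(I-V_1P_1)(I-V_2P_2)g$, and $\sum_j|\lambda_j|<\infty$.
\end{theorem}

\begin{proof}
By \eqref{stat} and \eqref{move}, $Z_n=g[A_n,\dots,A_n]$. For the
first part it suffices to prove that
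\begin{equation}\label{lip}
E\psi\bigl(g[A_n,\dots,A_n]\bigr)\to
E\psi\bigl(g[W\Pi,\dots,W\Pi]\bigr)
\end{equation}
for every Lipschitz function $\psi:\mathbb R\to\mathbb R$. By
\eqref{bound} and Lemma \ref{l:mom} with $p=d$, both sides are
Lipschitz functions of $g\in L_{d,\pi}(\mu^d)$, uniformly in $n$. So
we may assume that $g$ is a finite sum of products of bounded
functions, since these are dense.

By \eqref{gordin} and \eqref{BI}, $A_nu$ tends in distribution to
$W\Pi u$ for each $u\in L_2(\mu)$. Both are linear in $u$, so the
convergence is joint for finitely many $u$ (Cram\'er--Wold). Hence
$Z_n\to Z$ in distribution. Moreover $Z_n$ is bounded in $L_2$, by
\eqref{bound} and Lemma \ref{l:mom} with $p=2d$. This proves
\eqref{lip}.

Let $d=2$ and let $g$ be symmetric. Then $h$ is symmetric, and an
expansion of $h$ in $L_{2,\pi}(\mu^2)$ writes its integral operator as
an absolutely convergent series of rank one operators. This operator
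is thus self-adjoint and of trace class. The spectral theorem gives
$h=\sum_j\lambda_j\varphi_j\otimes\varphi_j$ with orthonormal
$\varphi_j$ and $\sum_j|\lambda_j|<\infty$. This is itself an
expansion, so by \eqref{move} and Lemma \ref{l:sub},
$$Z=h[W,W]=\sum_j\lambda_j(W\varphi_j)^2 .$$
The variables $\eta_j=W\varphi_j$ are independent and $N(0,1)$.
\end{proof}

Statement D follows by taking $g=\sum_{\mathbf k}P^{\mathbf k}f$. This
function is symmetric as a limit of sums over squares, and
$f=(I-P_1)(I-P_2)g$ by Lemma \ref{l:poisson}. Our $h$ is the kernel
called $g^{\emptyset}$ in \cite[Theorem 4]{DG}, so the $\lambda_j$ are
the same as there.

\section{An exemplary application}\label{s:ex}

Let $Tx=2x\bmod1$ on $[0,1)$ with Lebesgue measure. Consider the
Rademacher functions $e_1=1_{[0,1/2)}-1_{[1/2,1)}$ and
$e_k=V^{k-1}e_1$. They satisfy $Pe_1=0$ and $Pe_{k+1}=e_k$, so that
$(I-P)S_ke_1=e_k$. Put
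$$f=e_1\otimes1+1\otimes e_1+\sum_{k\ge1}k^{-2}\,e_k\otimes e_k .$$
Then $R_1f=e_1$, and $R_2f$ is the series. Since
$|S_ke_1|_4\le4\sqrt k$, condition $(H_2)$ holds with
$$g_1=e_1,\qquad g_2=\sum_{k\ge1}k^{-2}\,(S_ke_1)\otimes e_k .$$
Theorem \ref{t:clt} gives the limit law $N(0,4)$.

On the other hand, let $h_n=\sum_{0\le k_1,k_2<n}P^{\mathbf k}R_2f$.
By \eqref{bound},
$$|h_n|_{2,\pi}\ge E\,D_2h_n
=\sum_{k\ge1}k^{-2}\Bigl|\sum_{i=0}^{n-1}P^ie_k\Bigr|_2^2
=\sum_{k\ge1}\frac{\min(k,n)}{k^2}\to\infty .$$
Thus for $m=2$ the series \eqref{series} diverges even in
$L_{2,\pi}(\mu^2)$, and this kernel satisfies the assumptions of
neither Theorem 2 nor Theorem 3 of \cite{DG}.

\end{document}
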